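\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\kk}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bU}{\mathbf U}
\newcommand{\lo}{{\mathrm{lo}}}
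\newcommand{\hi}{{\mathrm{hi}}}
\newcommand{\Al}{\mathcal A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Well-posedness criterion at optimal regularity]
{A criterion for well-posedness of semilinear Schr\"odinger equations in all dimensions at optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge1$ and every $s>\frac d2+1$, we determine the smooth nonlinearities $F(u,\nabla u)$ for which the Schr\"odinger equation is locally well-posed in $H^s(\R^d)$. The answer is an algebraic condition on the Taylor coefficients of $F$ of order at most two, and it expresses the Mizohata condition. When it holds, solutions exist for large data and are unconditionally unique. When it fails, a generic datum has no solution. We also show that the criterion is false for every $s\le\frac d2+1$. Kondo and Okamoto proved the case $d=1$, $s>\frac52$.
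\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\dt u+i\Delta u=F(u,\nabla u),\qquad u|_{t=0}=\phi,
\end{equation}
for a complex-valued function $u$ on $[0,T]\times\R^d$, $d\ge1$. The nonlinearity $F=F(\al,\be)$, $(\al,\be)\in\C\times\C^d$, is smooth in the real and imaginary parts of its arguments, so it may involve complex conjugates. Subscripts denote Wirtinger derivatives, and $F_\be=(F_{\be_1},\dots,F_{\be_d})$. We put $U=(u,\nabla u)$.

The linear equation $\dt u+i\Delta u=a(x)\cdot\nabla u$ can be well-posed in $L^2(\R^d)$ only if
\begin{equation}\label{Miz}
\sup_{x\in\R^d,\ |\om|=1,\ \tau_0>0}\bigg|\int_0^{\tau_0}\om\cdot\Im a(x+\tau\om)\,d\tau\bigg|<\infty .
\end{equation}
This is the Mizohata condition \cite{Mi}. For \eqref{NLS}, the role of $a$ is played by $F_\be(\phi,\nabla\phi)$.

If $F$ vanishes to third order at the origin, then \eqref{Miz} holds automatically. Local well-posedness in Sobolev spaces of high order is then due to Kenig, Ponce, and Vega \cite{KPV93,KPV98}, Hayashi and Ozawa \cite{HO}, and Chihara \cite{Ch94,Ch96}. The quasilinear theory of Marzuola, Metcalfe, and Tataru \cite{MMT} covers large data for $s>\frac{d+5}2$, and for $s>\frac{d+3}2$ when $F$ is at most quadratic in $\nabla u$. Ifrim and Tataru \cite{IT1,IT2} reached $s>\frac{d+3}2$ for general cubic quasilinear equations with small data. For $d=1$ and polynomials of this kind, Pornnopparath \cite{Por} obtained small solutions for $s\ge\frac32$.

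Quadratic terms may violate \eqref{Miz}. For example, $F=u\dx u$ is ill-posed in every $H^s(\R)$ \cite{Chr}, while $F=\cj u\,\dx\cj u$ is well-posed in $L^2(\R)$ \cite{Gr}. The general theory therefore assumes decay or spatial summability of the data; see \cite{KPV98,BT,MMT}.

Kondo and Okamoto \cite{KO} recently characterized well-posedness in $H^s(\R)$ for $s>\frac52$. They showed that it is equivalent to
\begin{equation}\label{cond1}
F(0)=0,\qquad \Im F_\be(0)=0,\qquad F_{\cj\al\be}(0)=\cj{F_{\al\be}(0)},
\end{equation}
and they remarked that the threshold $\frac52$ is not optimal. They treated the circle in \cite{KOt}, and in \cite{KOs} they proved non-existence for a particular quadratic system when $s>\frac d2+1$.

Our purpose is to find the criterion in every dimension, together with the exact range of $s$ in which it is valid. For $d\ge2$ one more condition appears:
\begin{equation}\label{cond2}
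F_{\be_j\be_k}(0)-\cj{F_{\be_j\cj\be_k}(0)}=\mu\,\dl_{jk}\quad(1\le j,k\le d)\quad\text{for some }\mu\in\C .
\end{equation}
This condition is void when $d=1$. We use the notions of solution and well-posedness of \cite{KO}, written so as to make sense for all $s$.

\begin{definition}\label{def:sol}
Let $s\in\R$ and $\phi\in H^s(\R^d)$. A \emph{solution in $H^s$ on $[0,T]$} is a function $u\in L^\infty([0,T];H^s)$ such that $U$ and $F(U)$ are locally integrable on $[0,T)\times\R^d$ and
\[
\iint u\,(-\dt\chi+i\Delta\chi)\,dx\,dt-\langle\phi,\chi(0)\rangle=\iint F(U)\chi\,dx\,dt
\]
for all $\chi\in C_c^\infty([0,T)\times\R^d)$. The set of data with a solution in $H^s$ for some $T>0$ is denoted by $\Al_s$.
\end{definition}

\begin{remark}\label{rem:sol}
Let $s>\frac d2+1$. Then the local integrability is automatic. If $F(0)=0$, Lemma \ref{lem:comp} gives $F(U)\in L^\infty H^{s-1}$. We then identify $u$ with its representative that is Lipschitz in $H^{s-2}$ and weakly continuous in $H^s$. By interpolation, $u$ is H\"older continuous in $H^r$ for each $r<s$, with a bound depending only on $\|u\|_{L^\infty H^s}$.
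\end{remark}

\begin{definition}
The problem \eqref{NLS} is \emph{locally well-posed in $H^s$} if each point of $H^s$ has a neighborhood and a time $T>0$ such that every datum in the neighborhood has exactly one solution in $H^s$ on $[0,T]$, and this solution depends continuously on the datum in $L^\infty([0,T];H^s)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge1$, $s>\frac d2+1$, and let $F$ be smooth. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The problem \eqref{NLS} is locally well-posed in $H^s(\R^d)$.
\item[(ii)] The set $\Al_s$ is not meagre in $H^s(\R^d)$.
\item[(iii)] $F(0)=0$, and $a=F_\be(\phi,\nabla\phi)$ satisfies \eqref{Miz} for all $\phi\in H^s(\R^d)$.
\item[(iv)] $F$ satisfies \eqref{cond1} and \eqref{cond2}.
\end{enumerate}
When they hold, the time of existence depends only on an upper bound for $\|\phi\|_{H^s}$, and the solution belongs to $C([0,T];H^s)$. When they fail, the data without a solution contain a dense $G_\dl$ subset of $H^s(\R^d)$.
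\end{theorem}

The range of $s$ cannot be enlarged, not even by its endpoint.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $F=\exp\big((\Im\partial_1u)^4\big)-1$, which satisfies \eqref{cond1} and \eqref{cond2}. For every $s\le\frac d2+1$, the set $H^s\setminus\Al_s$ is dense in $H^s(\R^d)$. For $s<\frac d2+1$, the same is true of $F=(\Im\partial_1u)^{2n}$ when $n$ is large in terms of $s$ and $d$.
\end{theorem}

On the line, the criterion of \cite{KO} is thus valid exactly for $s>\frac32$. In all dimensions, Theorem \ref{thm:main} applies to $F=\nabla u\cdot\nabla u$, $|\nabla u|^2$, $(\Re\partial_1u)^2$, $(\Re u)\partial_1u$, and to every $F$ vanishing to third order, with large data and without decay assumptions. By contrast, $(\partial_1u)^2$ and $|\partial_1u|^2$ give well-posed equations only when $d=1$. Theorem \ref{thm:sharp} concerns the class of all smooth nonlinearities. A particular $F$ may allow smaller $s$, and we do not decide the case of polynomials at $s=\frac d2+1$.

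Let us describe the proof of (iv)$\implies$(i). The argument in \cite{KO} uses a bound for $\nabla U$ in $L^\infty$ and a gauge transformation that is specific to $d=1$. Neither is available here. We decompose frequency space into small cubes and dominate each piece of the solution by a density that travels with the group velocity of its cube. Two densities with different velocities satisfy a bilinear estimate, and this replaces the bound for $\nabla U$. The idea of deriving bilinear estimates from local conservation laws is taken from \cite{PV,IT1,IT2}; see also the div-curl lemma in \cite{HTZ}.

Under (iv), the coefficient $\Im F_\be(U)$ is a gradient up to $O(|U|^2)$. The gradient is removed by a bounded multiplicative weight. The remainder is absorbed by an exponential weight built from the solution, following Doi \cite{Doi} and Chihara \cite{Ch96}. The term containing $\nabla\cj u$ is removed by a normal form, which is a version of Chihara's diagonalization. Interactions of comparable frequencies require a bound in $L^2_tL^\infty_x$. For $d\ge2$ we get it from Strichartz estimates on short intervals, as in \cite{BGT,KTz}. For $d=1$ that method loses too much, and we use a gauge transformation and wave packets. Finally, an induction on the length of the time interval shows that every solution in $L^\infty H^s$ obeys all these estimates. This gives unconditional uniqueness.

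For (ii)$\implies$(iv) we follow the scheme of \cite{KO}, which combines Mizohata's wave packets with Baire's theorem. We replace its quantitative estimates by a weak limit, which needs only $\nabla u$ to be H\"older continuous. Theorem \ref{thm:sharp} follows from a test function argument. For a real nonlinearity, $\Im u$ changes slowly, and a large value of $\partial_1\Im u$ forces $\Re u$ to grow too quickly.

Section \ref{sec:prel} sets up the function spaces. Section \ref{sec:miz} proves that (iii) and (iv) are equivalent. Well-posedness is proved in Section \ref{sec:wp}, and the non-existence results in Section \ref{sec:non}.

\subsection{Notation}
The letters $M,N$ range over $\{1,2,4,\dots\}$ when they denote frequencies. Fix a smooth radial function $0\le\varphi\le1$ with $\varphi=1$ on $|\xi|\le1$ and $\varphi=0$ on $|\xi|\ge2$. Put $P_{\le N}=\varphi(D/N)$, $P_{\le1/2}=0$, and $P_N=P_{\le N}-P_{\le N/2}$. The dot product on $\C^d$ is bilinear. Mixed norms $L^pL^q$ are taken first in $x$ and then over a time interval $I=[t_0,t_1]$ with $|I|\le1$. We write $H^\infty=\bigcap_kH^k$ and
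\[
L_\eps=\dt+(i-\eps)\Delta,\qquad 0\le\eps\le1 .
\]
All implicit constants are independent of $\eps$, $I$, and the frequencies.

\section{Preliminaries}\label{sec:prel}

\subsection{Localization and composition}
Let $\kk_\ell(x)=C_d\,\ell^d\jb{\ell x}^{-d-2}$, normalized to have integral one. Then
\begin{equation}\label{kap}
\kk_\ell*\kk_\ell\les\kk_\ell,\qquad \kk_\ell(x-y)\les\jb{\ell y}^{d+2}\kk_\ell(x),\qquad \int|x|\kk_\ell\,dx\les\ell^{-1}.
\end{equation}
If $\ft f$ is supported in $|\xi-\xi_0|\le10\sqrt d\,\ell$, a reproducing formula gives
\begin{equation}\label{bern}
\begin{gathered}
|f|+\ell^{-1}|(\nabla-i\xi_0)f|\les\kk_\ell*|f|\le(\kk_\ell*|f|^2)^{\frac12},\\
\kk_\ell*\big(|f||(\nabla-i\xi_0)f|\big)\les\ell\,\kk_\ell*|f|^2,
\end{gathered}
\end{equation}
with constants depending only on $d$.

A \emph{weight of order $k$} is a positive sequence $\nu=(\nu_N)$ with $\sqrt2\le\nu_{2N}/\nu_N\le2^k$. We set $\|f\|_\nu^2=\sum_N\nu_N^2\|P_Nf\|_{L^2}^2$. The next lemma is a form of the results of Bony and Meyer \cite{Bo,Me}.

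\begin{lemma}\label{lem:comp}
Let $G$ be a smooth function on $\C^n$ with $G(0)=0$.
\begin{enumerate}
\item[(i)] If $\nu$ is a weight of order $k$ and $\|U\|_{L^\infty}\le R$, then $\|G(U)\|_\nu\le C(G,k,R)\|U\|_\nu$.
\item[(ii)] Let $r>\frac d2$, $\pi\in C_c^\infty(\R^d\setminus\{0\})$, and $\Pi=\pi(D/N)$. As $N\to\infty$,
\[
\|\Pi G(U)-G_U(U)\cdot\Pi U-G_{\cj U}(U)\cdot\Pi\cj U\|_{L^2}=o(N^{-r}),
\]
uniformly for $U$ in bounded subsets of $H^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G(U)=\sum_MG_MP_MU$, where $G_M=\int_0^1G'(P_{\le M/2}U+\theta P_MU)\,d\theta$ and $G'$ is the real derivative. Since $\|\nabla^jG_M\|_{L^\infty}\les M^j$, for every $j$ we have
\[
\|P_N(G_MP_MU)\|_{L^2}+\|\Pi(G_MP_MU)\|_{L^2}\les\min(1,M/N)^j\|P_MU\|_{L^2}.
\]
Schur's test gives (i).

In (ii), fix a large $K$. The terms with $M\notin[N/K,KN]$ contribute $O(K^{-r}N^{-r})$ to $\Pi G(U)$. The function $U$ is bounded in $C^\theta$ for some $0<\theta<1$. Hence, for the remaining $M$, both $\|G_M-G'(U)\|_{L^\infty}$ and the $L^2$ operator norms of the commutators of $\Pi$ with $G_U(U)$ and $G_{\cj U}(U)$ are $O_K(N^{-\theta})$. Let $N\to\infty$ and then $K\to\infty$.
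\end{proof}

We also use the standard fact that multiplication maps $H^\s\times H^r$ to $H^r$ when $\s>\frac d2$ and $|r|\le\s$.

\subsection{Densities and the bilinear estimate}
Fix an even real function $\vartheta\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. Let $c$ be a negative power of two, small in terms of $d$. It is fixed in Lemma \ref{lem:energy}, and constants may depend on it unless we say otherwise.

A \emph{cube} is a pair $Q=(N,n)$, with $N\ge2$ and $n\in\Z^d$, for which
\[
P_Q=P_N\,\vartheta\big(D/(cN)-n\big)
\]
is nonzero. We set $N_Q=N$, $\xi_Q=cNn$, $-Q=(N,-n)$, and $Q^*=\{|\xi-\xi_Q|\le10\sqrt d\,cN\}$. Then $N/3\le|\xi_Q|\le3N$ and $P_Q\cj f=\cj{P_{-Q}f}$. We add one cube with $N_Q=1$, $P_Q=P_1$, and $\xi_Q=0$. Each $P_N$ is the sum of a bounded number of the $P_Q$.

Two cubes are \emph{transversal} if $|\xi_Q-\xi_{Q'}|\ge\frac1{100}\max(N_Q,N_{Q'})$. This always holds when $N_{Q'}\le N_Q/16$.

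\begin{definition}
Let $N=N_Q$. A \emph{$Q$-density} is a nonnegative function $\rho\in C(\R;L^1(\R^d))$, given together with $j$ and $r$ such that
\begin{equation}\label{dens}
\dt\rho+\dv j=r,\qquad |j+2\xi_Q\rho|\le\frac{N}{200\sqrt d}\,\rho .
\end{equation}
We require $[\rho]=\sup_t\|\rho(t)\|_{L^1}+\|r\|_{L^1_{t,x}}$ to be finite. Define
\begin{align*}
\|h\|_{X_Q}&=\inf\big\{[\rho]^{\frac12}:\ \rho\text{ is a $Q$-density},\ |h|^2\le\kk_N*\rho\text{ on }I\times\R^d\big\},\\
\|g\|_{Y_Q}&=\sup\Big\{\int_I\int|g||h|\,dx\,dt:\ \|h\|_{X_Q}\le1\Big\},\\
\|h\|_{X_N}&=\max_{N_Q=N}\|P_Qh\|_{X_Q}.
\end{align*}
We write $X_Q(I)$, and so on, when the interval matters.
\end{definition}

The $Q$-densities form a convex cone. It is preserved by spatial translations and by convolution with nonnegative integrable kernels. Hence the norms of $X_Q$ and $Y_Q$ are monotone in the absolute value and translation invariant, and convolution in $x$ with $k$ has norm at most $\|k\|_{L^1}$ on both spaces. Also,
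\[
\|h\|_{L^\infty L^2}\le\|h\|_{X_Q},\qquad\|g\|_{Y_Q}\le\|g\|_{L^1L^2}.
\]
If $I$ is divided into intervals $I_n$, then adding densities and using duality gives
\begin{equation}\label{add}
\|h\|_{X_Q(I)}^2\le\sum_n\|h\|_{X_Q(I_n)}^2,\qquad\sum_n\|g\|_{Y_Q(I_n)}^2\le\|g\|_{Y_Q(I)}^2 .
\end{equation}
A solution of \eqref{dens} on $I$ extends to a $Q$-density by free transport with velocity $-2\xi_Q$. Integrating the equation controls the negative part of $r$, so that
\begin{equation}\label{plus}
[\rho]\les\|\rho(t_0)\|_{L^1}+\|\max(r,0)\|_{L^1_{t,x}} .
\end{equation}
We denote by $f^{(k)}(t,x_k)$ the integral of $f$ over all space variables other than $x_k$. The formula for $\kk_N$ shows that, for $f\ge0$,
\begin{equation}\label{marg}
\kk_N*f\les N^{d-1}(\kk_N*f)^{(k)}\les N^d\|f\|_{L^1_x}.
\end{equation}

\begin{lemma}\label{lem:bil}
Let $Q,Q'$ be transversal, and put
\[
C_{Q,Q'}=\min(N_Q,N_{Q'})^{\frac{d-1}2}\max(N_Q,N_{Q'})^{-\frac12}.
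\]
Then
\[
\|hh'\|_{L^2_{t,x}}\les C_{Q,Q'}\|h\|_{X_Q}\|h'\|_{X_{Q'}},\qquad
\|vh'\|_{Y_Q}\les C_{Q,Q'}\|v\|_{L^2_{t,x}}\|h'\|_{X_{Q'}} .
\]
\end{lemma}

\begin{proof}
The second bound follows from the first. Assume $N_{Q'}\le N_Q=N$. Let $\rho,\rho'$ be densities, already convolved with $\kk_{N_Q}$ and $\kk_{N_{Q'}}$, that dominate $|h|^2$ and $|h'|^2$. Choose $k$ with $|\xi_{Q,k}-\xi_{Q',k}|\ge N/(100\sqrt d)$. Then
\begin{align*}
\frac d{dt}\iint_{x<x'}\rho^{(k)}(x)\rho'^{(k)}(x')\,dx\,dx'
&=\int\big(\rho^{(k)}j_k'^{(k)}-j_k^{(k)}\rho'^{(k)}\big)\,dx\\
&\quad+O\big(\|r\|_{L^1_x}[\rho']+[\rho]\|r'\|_{L^1_x}\big).
\end{align*}
By \eqref{dens}, the integrand on the right has a fixed sign and is at least $N\rho^{(k)}\rho'^{(k)}/(100\sqrt d)$ in size. Integration in time gives $N\iint\rho^{(k)}\rho'^{(k)}\les[\rho][\rho']$. Now use $\rho'\les N_{Q'}^{d-1}\rho'^{(k)}$ from \eqref{marg}.
\end{proof}

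\begin{lemma}\label{lem:free}
Let $w\in W^{1,1}(I;L^2)$ and $N=N_Q$.
\begin{enumerate}
\item[(i)] If $\supp\ft w\subset Q^*$, then $\|w\|_{X_Q}^2\les\|w(t_0)\|_{L^2}^2+\|\Re(\cj wL_\eps w)\|_{L^1_{t,x}}$.
\item[(ii)] If $\supp\ft w\subset\{|\xi|\le2N\}$, then $\|w\|_{X_Q}\les N\big(\|w(t_0)\|_{L^2}+\|L_\eps w\|_{L^1L^2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{mass}
\dt|w|^2-\dv\big(2\Im(\cj w\nabla w)+\eps\nabla|w|^2\big)=2\Re(\cj wL_\eps w)-2\eps|\nabla w|^2 .
\end{equation}
For (i), convolve with $\kk_{cN}$. By \eqref{bern}, the flux of $\rho=\kk_{cN}*|w|^2$ is $-2\xi_Q\rho+O(cN\rho)$, with a constant independent of $c$. Thus \eqref{dens} holds. Since $|w|^2\les\kk_N*\rho$, the claim follows from \eqref{plus}. For (ii), take $\rho=|w|^2$, $j=-2\xi_Q\rho$, and $r=\dt\rho-2\xi_Q\cdot\nabla\rho$, and use Bernstein's inequality.
\end{proof}

\subsection{A wave packet estimate on the line}
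The next proof combines a tube counting argument of the kind used in \cite{ST} with the proof of the embedding $V^2\subset U^p$, $p>2$, from \cite{KTa}.

\begin{lemma}\label{lem:wp}
Let $d=1$, $\dl>0$, and $N=N_Q\ge c^{-1}$. Put $\Pi=\varphi\big((D-\xi_Q)/(3cN)\big)$. Let $V$ be real and continuous, with $|\dx V|\les1$. If $w\in C(I;L^2)$ solves $L_0w=iVw+g$ with $g\in L^1L^2$, then
\[
\|\Pi w\|_{L^2L^\infty}\les N^\dl\big(\|w\|_{L^\infty L^2}+\|g\|_{Y_Q}\big).
\]
\end{lemma}

\begin{proof}
Take a real even Schwartz function $\gamma$ with $\|\gamma\|_{L^2}^2=\frac1{2\pi}$ and $\supp\ft\gamma\subset[-1,1]$. Let $\Xi=\{|\xi-\xi_Q|\le8cN\}$ and $\mathcal H=L^2(\R\times\Xi)$. Define
\begin{align*}
e_{x_0,\xi}(t,x)&=\exp\Big(i\xi x+i\xi^2t+i\int_{t_0}^tV(t',x_0-2\xi t')\,dt'\Big)\gamma(x-x_0+2\xi t),\\
S(t)H&=\iint_{\R\times\Xi}H(x_0,\xi)\,e_{x_0,\xi}(t)\,dx_0\,d\xi .
\end{align*}
With the unitary Fourier transform, $S(t)S(t)^*$ is the multiplier with symbol $2\pi\,1_\Xi*|\ft\gamma|^2$. Hence $\|S(t)\|\le1$ and $\Pi=\Pi S(t)S(t)^*$.

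The function $(L_0-iV)e_{x_0,\xi}$ is given by the same formula as $e_{x_0,\xi}$, with $\gamma$ replaced by
\[
i\gamma''+i\big(V(t,x_0-2\xi t)-V(t,x)\big)\gamma .
\]
This window depends on $(x_0,\xi)$ only through the center $x_0-2\xi t$, and it decays rapidly away from the center. Plancherel's theorem in $\xi$, applied to the adjoint, shows that $h=S(t)H$ satisfies $\|(L_0-iV)h\|_{L^\infty L^2}\les\|H\|_{\mathcal H}$ for $H\in C_c$. As $V$ is real, Lemma \ref{lem:free}(i) gives $\|h\|_{X_Q}\les\|H\|_{\mathcal H}$.

Put $W(t)=S(t)^*w(t)$, and normalize $\|w\|_{L^\infty L^2}+\|g\|_{Y_Q}=1$. From
\[
\frac d{dt}(w,h)_{L^2}=(g,h)_{L^2}+(w,(L_0-iV)h)_{L^2}
\]
we get $\|W(t')-W(t)\|_{\mathcal H}\les\|g\|_{Y_Q([t,t'])}+|t'-t|$. So $W$ is continuous, and by \eqref{add},
\begin{equation}\label{V2}
\sum_n\|W(\tau_{n+1})-W(\tau_n)\|_{\mathcal H}^2\les1\quad\text{for all increasing sequences }(\tau_n).
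\end{equation}

For measurable $x(t)$, consider the map $H\mapsto(S(t)H)(x(t))$. Its $TT^*$ kernel is bounded by
\[
\int_\Xi(|\gamma|*|\gamma|)\big(x(t)-x(t')+2\xi(t-t')\big)\,d\xi\les\min(N,|t-t'|^{-1}).
\]
Thus $S$ maps $\mathcal H$ to $L^2L^\infty$ with norm $O(\sqrt{\log N})$, and to $L^\infty L^\infty$ with norm $O(N^{1/2})$. For some $p>2$, it therefore maps $\mathcal H$ to $L^pL^\infty$ with norm $O(N^\dl)$.

Let $W_n$ be the step function that starts at $W(t_0)$ and is reset to the current value of $W$ whenever $\|W-W_n\|_{\mathcal H}$ reaches $2^{-n}$. By \eqref{V2}, it has $O(4^n)$ steps. Hence
\[
\|SW_0\|_{L^pL^\infty}\les N^\dl,\qquad\|S(W_{n+1}-W_n)\|_{L^pL^\infty}\les N^\dl2^{-n}4^{n/p}.
\]
Summing in $n$ bounds $SW$, and $\Pi w=\Pi SW$.
\end{proof}

\section{Characterization of the Mizohata condition}\label{sec:miz}

Define $\lambda\in\C^d$ and a complex matrix $\mathsf M$ by
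\[
\lambda=F_{\al\be}(0)-\cj{F_{\cj\al\be}(0)},\qquad\mathsf M_{jk}=F_{\be_j\be_k}(0)-\cj{F_{\be_j\cj\be_k}(0)} .
\]
On bounded sets, Taylor's formula reads
\begin{equation}\label{taylor}
\Im F_\be(\al,\be)=\Im F_\be(0)+\Im(\al\lambda+\mathsf M\be)+O(|\al|^2+|\be|^2).
\end{equation}

\begin{proposition}\label{prop:miz}
Let $s>\frac d2+1$. If $\Im F_\be(0)=0$, $\lambda=0$, and $\mathsf M=\mu\,\mathrm{Id}$, then $F_\be(\phi,\nabla\phi)$ satisfies \eqref{Miz} for every $\phi\in H^s$. Otherwise, the functions $\psi\in H^\infty$ for which $F_\be(\psi,\nabla\psi)$ violates \eqref{Miz} are dense in $H^s$.
\end{proposition}

\begin{proof}
In the first case, $\Im F_\be(\phi,\nabla\phi)=\nabla\Im(\mu\phi)+O(|\phi|^2+|\nabla\phi|^2)$. The line integrals of the gradient are bounded because $\phi\in L^\infty$. Those of the remainder are bounded by the trace theorem, because $s-1>\frac{d-1}2$.

For the converse, let $\psi_0\in C_c^\infty$. If $\Im F_\be(0)\ne0$, then $\psi=\psi_0$ already violates \eqref{Miz}. Suppose that $\Im F_\be(0)=0$. We claim that there are a real unit vector $\om$, $p\in\C$, and $q\in\C^d$ with
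\[
q\cdot\om=0,\qquad\om\cdot\Im(p\lambda+\mathsf Mq)=1 .
\]
This is clear if $\lambda\ne0$. If $\mathsf M$ is not scalar, some real vector fails to be an eigenvector of $\Re\mathsf M$ or of $\Im\mathsf M$. Then $\om\cdot\mathsf M\om'\ne0$ for some orthogonal real unit vectors $\om,\om'$, and we take $p=0$ and $q\in\C\om'$.

For small $\eta>0$, put
\[
\psi(x)=\psi_0(x)+\eta\jb{x\cdot\om}^{-\frac34}(p+q\cdot x)\,\varphi\big(x-(x\cdot\om)\om\big)\in H^\infty .
\]
By \eqref{taylor}, $\om\cdot\Im F_\be(\psi,\nabla\psi)(\tau\om)=\eta\tau^{-3/4}+O(\tau^{-3/2})$ as $\tau\to\infty$. So \eqref{Miz} fails, and $\psi\to\psi_0$ in $H^s$ as $\eta\to0$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

In this section $F$ satisfies \eqref{cond1} and \eqref{cond2}, and $s>\frac d2+1$. Fix
\[
\s=\frac d2+2\dl<s-1,\qquad0<\dl\le\frac1{10}.
\]
Let $u^{(1)},u^{(2)}$ be two solutions on $I$, possibly equal, of
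\begin{equation}\label{RNLS}
L_\eps u=F(U),\qquad\|u\|_{L^\infty H^{\s+1}}\le R .
\end{equation}
Implicit constants may now depend on $F$, $\s$, and $R$. Put $\bU=(U^{(1)},U^{(2)})$ and
\[
a=\mathbf a(\bU)=\int_0^1F_\be\big(\theta U^{(1)}+(1-\theta)U^{(2)}\big)\,d\theta .
\]
Define $b=\mathbf b(\bU)$ in the same way from $F_{\cj\be}$. The difference $u^{(1)}-u^{(2)}$, and the derivatives $\partial_ku$ when $u^{(1)}=u^{(2)}=u$, solve equations of the form
\begin{equation}\label{lin}
L_\eps z=a\cdot\nabla z+b\cdot\nabla\cj z+f,
\end{equation}
where $f$ contains no derivative of $z$. Lemmas \ref{lem:comp} and \ref{lem:free} give
\begin{equation}\label{crude}
\begin{gathered}
\|P_M\bU\|_{L^\infty L^2}+M^{-1}\|P_ML_\eps\bU\|_{L^\infty L^2}\les M^{-\s},\\
\|\bU\|_{X_M}\les(1+M|I|)^{\frac12}M^{-\s}.
\end{gathered}
\end{equation}

\subsection{The energy estimate on a cube}
For a given $N\ge c^{-1}$, set
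\begin{gather*}
\bU^\lo=P_{\le cN}\bU,\qquad\bU^\hi=\bU-\bU^\lo,\qquad a^\lo=\mathbf a(\bU^\lo),\qquad b^\lo=\mathbf b(\bU^\lo),\\
v=\tfrac12P_{\le cN}(u^{(1)}+u^{(2)}),\qquad\Phi=\Im(\mu v),\qquad\Gamma=1+\kk_N*|\nabla\bU^\lo| .
\end{gather*}
The functions $\Phi$, $\nabla\Phi$, $a^\lo$, and $b^\lo$ are bounded uniformly in $c$ and $N$. By \eqref{taylor}, \eqref{RNLS}, and \eqref{bern},
\begin{equation}\label{coef}
\begin{gathered}
\Im a^\lo=\nabla\Phi+O(|\bU^\lo|^2),\\
|\nabla a^\lo|+|\nabla b^\lo|+|\nabla^2v|+|\dt v|+N^{-1}|\dt\bU^\lo|\les\Gamma .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:energy}
There are $c>0$ and $N_0\ge4/c$, depending on $R$, with the following property. Let $N=N_Q\ge N_0$. If $y\in W^{1,1}(I;L^2)$ satisfies $\supp\ft y\subset Q^*$ and $L_\eps y=a^\lo\cdot\nabla y+g$, then
\[
\|y\|_{X_Q}^2\les\|y(t_0)\|_{L^2}^2+\int_I\int\big(\Gamma|y|^2+|y||g|\big)\,dx\,dt .
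\]
\end{lemma}

\begin{proof}
\emph{Step 1: the density.}
Let $J=\Im(\cj y\nabla y)$ and $\rho_0=e^{-\Phi}|y|^2$. By \eqref{mass}, $\dt\rho_0+\dv j_0=r_0$, where
\begin{align*}
e^\Phi j_0&=-2J-(\Re a^\lo)|y|^2-\eps\nabla|y|^2,\\
e^\Phi r_0&=-2(\Im a^\lo-\nabla\Phi)\cdot J+\big(\nabla\Phi\cdot\Re a^\lo-\dv\Re a^\lo-\dt\Phi\big)|y|^2\\
&\quad+\eps\nabla\Phi\cdot\nabla|y|^2-2\eps|\nabla y|^2+2\Re(\cj yg).
\end{align*}
The two terms with $\eps$ in $e^\Phi r_0$ add up to at most $|\nabla\Phi|^2|y|^2$. Thus \eqref{coef} gives $r_0\le r_1+r_2$, with
\[
r_1=C|\bU^\lo|^2|y||\nabla y|,\qquad r_2=C\big(\Gamma|y|^2+|y||g|\big).
\]
Let $\rho,j,r$ be the convolutions of $\rho_0,j_0,r_0$ with $\kk_{cN}$. By \eqref{bern}, $|j+2\xi_Q\rho|\le C(cN+1)\rho$ with $C$ independent of $c$. So \eqref{dens} holds if $c$ is small and $N_0$ is large. Since $|y|^2\les\kk_N*\rho$, in view of \eqref{plus} it remains to estimate $\|r_1\|_{L^1_{t,x}}$.

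\emph{Step 2: the weight.}
Choose $k$ with $|\xi_{Q,k}|\ge N/(3\sqrt d)$. After a reflection, we may assume $\xi_{Q,k}<0$. For $M\le cN$, put $\rho_M=\kk_M*|P_M\bU|^2$. By \eqref{mass}, \eqref{bern}, \eqref{crude}, and the argument for \eqref{plus},
\[
\dt\rho_M+\dv j_M=r_M,\qquad|j_M|\le C_0M\rho_M,\qquad\|r_M\|_{L^1_{t,x}}\les M^{1-2\s},
\]
where $C_0$ depends only on $d$. Define
\[
m(t,x_k)=\sum_{M\le cN}M^{d-1+\dl}\rho_M^{(k)},\qquad p(t,x_k)=\int_{-\infty}^{x_k}m(t,x')\,dx' .
\]
The series $\sum_MM^{d+\dl-2\s}$ converges. Together with \eqref{marg}, this gives
\[
0\le m,p\les1,\qquad|\dt p|\le C_0cNm+e(t),\qquad\int_Ie\,dt\les1 .
\]
Moreover, $|\bU^\lo|^2\les\sum_{M\le cN}M^\dl|P_M\bU|^2\les m$. Hence $r_1\le C_1Nm\rho$ by \eqref{bern}. If $c$ is small, \eqref{dens} also yields
\[
\rho\,\dt p+mj_k\ge\frac N{2\sqrt d}\,m\rho-e\rho .
\]

\emph{Step 3: absorption.}
For $K>0$, the function $e^{-Kp}$ is at most one and has Lipschitz constant $O(K)$ in $x$. By \eqref{kap},
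\[
\int e^{-Kp}\,\kk_{cN}*r_1\,dx\le\int e^{-Kp}r_1\,dx+CKN^{-1}\|r_1\|_{L^1_x},
\]
and $\|r_1\|_{L^1_x}\les N\|\rho\|_{L^1_x}$. Consequently,
\begin{align*}
\frac d{dt}\int e^{-Kp}\rho\,dx
&\le\Big(C_1-\frac K{2\sqrt d}\Big)N\int e^{-Kp}m\rho\,dx\\
&\quad+CK(1+e)\|\rho\|_{L^1_x}+\|r_2\|_{L^1_x}.
\end{align*}
Take $K=2\sqrt d\,(C_1+1)$. Then $e^{-Kp}\sim1$, and Gronwall's inequality gives
\[
\|r_1\|_{L^1_{t,x}}\les N\int_I\int m\rho\,dx\,dt\les\|y(t_0)\|_{L^2}^2+\|r_2\|_{L^1_{t,x}} .\qedhere
\]
\end{proof}

\subsection{The linear equation}
For $N\ge N_0$ and $B\ge1$, consider the hypothesis
\begin{equation}\label{H}
\|\bU\|_{X_M}\le BM^{-\s}\quad(M\le32N),\qquad\|\bU^\hi\|_{L^2L^\infty}\le BN^{-\frac12-\dl}.
\end{equation}
For $N<N_0$ we regard it as void. Put $\Theta=|I|^{\dl/2}B^2$ and
\[
A_N=\sum_{N/4\le M\le4N}\big\|P_M\big(a-\mathbf a(0),b-\mathbf b(0)\big)\big\|_{L^2_{t,x}} .
\]
By Lemma \ref{lem:comp}, $A_N\les|I|^{1/2}N^{-\s}$.

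\begin{proposition}\label{prop:lin}
Assume \eqref{H}, and let $\Theta$ be small in terms of $R$. Let $z,f\in L^\infty H^\s$ satisfy \eqref{lin}, and set
\begin{align*}
E_N&=\|P_Nz(t_0)\|_{L^2}+\|P_Nf\|_{L^1L^2}+N^{-1}\|P_NL_\eps z\|_{L^1L^2}
+\Theta\sum_{N/8\le M\le8N}\|z\|_{X_M}\\
&\quad+A_NN^{-\frac12}\sum_{M\le N/16}M^{\frac{d+1}2}\|z\|_{X_M}
+N^{\frac{d-1}2}\sum_{M\ge16N}A_MM^{\frac12}\|z\|_{X_M}.
\end{align*}
Then $\|z\|_{X_N}\les E_N$. If $d=1$ and $\eps=0$, then also $\|P_Nz\|_{L^2L^\infty}\les N^\dl E_N$.
\end{proposition}

\begin{proof}
For $N<N_0$, use Lemma \ref{lem:free}(ii) and Bernstein's inequality. Let $N=N_Q\ge N_0$. If $N/8\le N_{Q'}\le8N$, then $Q'$ is transversal to all cubes occurring in $\bU^\lo$. Lemma \ref{lem:bil}, with \eqref{crude} for the first bound below and \eqref{H} for the second, gives
\begin{equation}\label{low}
\|\bU^\lo h\|_{L^2_{t,x}}\les N^{-\frac12}\|h\|_{X_{Q'}},\qquad\|\Gamma h\|_{L^1L^2}\les\Theta\|h\|_{X_{Q'}} .
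\end{equation}
Here we used $\sum_MM^{\frac d2-\s}\les1$ and $\sum_{M\le N}M^{\frac{d+1}2-\s}\les N^{\frac12}$. Furthermore,
\begin{equation}\label{high}
\|\bU^\hi\|_{L^2L^\infty}\les\min\big(|I|^{\frac12},BN^{-\frac12-\dl}\big)\le B|I|^{\frac\dl2}N^{-\frac12}.
\end{equation}

\emph{Step 1: localization.}
We show that
\begin{equation}\label{loc}
L_\eps P_Qz=a^\lo\cdot\nabla P_Qz+b^\lo\cdot\nabla P_Q\cj z+g_1,\qquad\|g_1\|_{Y_Q}\les E_N .
\end{equation}
Write $z=\sum z_{Q'}$ with $z_{Q'}=P_{Q'}z$, and let $M=N_{Q'}$. We treat $P_Q(a\cdot\nabla z_{Q'})$. The same estimates apply to $P_Q(b\cdot\nabla\cj{z_{Q'}})$.

If $M\le N/16$, only the frequencies $N/4\le|\xi|\le4N$ of $a$ contribute. If $M\ge16N$, only the frequencies $M/4\le|\xi|\le4M$ contribute. In both cases $Q$ and $Q'$ are transversal, and Lemma \ref{lem:bil} produces the last two sums in $E_N$.

Let $N/8\le M\le8N$. By Taylor's formula,
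\[
a=a^\lo+\mathbf a'(0)\bU^\hi+O\big(|\bU^\hi|(|\bU^\lo|+|\bU^\hi|)\big).
\]
By \eqref{low} and \eqref{high}, the remainder times $\nabla z_{Q'}$ is $O(\Theta\|z\|_{X_M})$ in $L^1L^2$.

In the term $\mathbf a'(0)\bU^\hi$, decompose $\bU^\hi$ into cubes $Q''$. A cube contributes only if $cN\le N_{Q''}\le32N$ and, for some choice of signs,
\[
|\xi_Q\pm\xi_{Q'}\pm\xi_{Q''}|\le\sqrt d\,c\,(N+M+N_{Q''}).
\]
Then $Q'$ is transversal to $Q$ or to $Q''$. Indeed, otherwise $N,N_{Q''}\le8M$, and $\xi_Q,\xi_{Q''}$ lie within $8M/100$ of $\xi_{Q'}$. Since $1\pm1\pm1$ is odd, the left side would be at least $M/3-16M/100$, which is impossible for small $c$. We apply Lemma \ref{lem:bil} to the transversal pair and put the third factor in $L^2_{t,x}$. By \eqref{H}, the contribution in $Y_Q$ is
\[
\les|I|^{\frac12}N^{\frac d2}BN^{-\s}\|z\|_{X_M}\le\Theta\|z\|_{X_M}.
\]

Finally, \eqref{kap} and \eqref{coef} imply
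\begin{equation}\label{lip}
|a^\lo(x-x')-a^\lo(x)|\les|x'|\jb{Nx'}^{d+2}\,\Gamma(x),
\end{equation}
and likewise for $b^\lo$. Hence $|[P_Q,a^\lo]\cdot\nabla z_{Q'}|\les N^{-1}\Gamma\,\kk_N*|\nabla z_{Q'}|$, which is acceptable by \eqref{low}. This proves \eqref{loc}.

\emph{Step 2: the normal form.}
Put
\[
\wt b=P_{\le cN}b^\lo,\qquad\zeta=\frac i2\,\wt b\cdot\nabla\Delta^{-1}P_Q\cj z,\qquad y=P_Qz+\zeta .
\]
The Fourier supports of $y$ and $\zeta$ lie in $|\xi-\xi_Q|\le3\sqrt d\,cN$. By \eqref{coef} and \eqref{lip},
\[
N|b^\lo-\wt b|+|\nabla\wt b|+N^{-1}|L_\eps\wt b|\les\Gamma .
\]
Since $L_\eps\cj z=2i\Delta\cj z+\cj{L_\eps z}$, the product rule gives
\[
L_\eps\zeta=-b^\lo\cdot\nabla P_Q\cj z+\frac i2\,\wt b\cdot\nabla\Delta^{-1}P_Q\cj{L_\eps z}+O\big(\Gamma\,\kk_N*|P_{-Q}z|\big).
\]
The last two terms, as well as $a^\lo\cdot\nabla\zeta$, are $O(E_N)$ in $L^1L^2$. Therefore
\[
L_\eps y=a^\lo\cdot\nabla y+g,\qquad\|y(t_0)\|_{L^2}+\|g\|_{Y_Q}\les E_N .
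\]
The norm $\|y\|_{X_Q}$ is finite by Lemma \ref{lem:free}. Lemma \ref{lem:energy} and \eqref{low} give
\[
\|y\|_{X_Q}^2\les E_N^2+\Theta\|y\|_{X_Q}^2+E_N\|y\|_{X_Q},
\]
and hence $\|y\|_{X_Q}\les E_N$.

To return to $z$, note that $\|P_Nz\|_{L^\infty L^2}\les\min(NE_N,\|z\|_{X_N})$. Thus
\[
\|\zeta\|_{L^\infty L^2}\les\min(E_N,N^{-1}\|z\|_{X_N}),\qquad\|L_\eps\zeta\|_{L^1L^2}\les E_N+|I|N\|z\|_{X_N}.
\]
Lemma \ref{lem:free}(i) yields $\|\zeta\|_{X_Q}^2\les E_N^2+|I|\|z\|_{X_N}^2\les E_N^2$. The first assertion follows.

\emph{Step 3: the case $d=1$, $\eps=0$.}
Define
\begin{align*}
\Lambda&=\frac i2\Big(F_\be(0)x+2\int_0^x\Re\big(F_{\al\be}(0)v\big)\,dx'+F_{\be\be}(0)v+F_{\be\cj\be}(0)\cj v\Big),\\
V&=\int_0^x\Re\big(F_{\al\be}(0)L_0v\big)\,dx' .
\end{align*}
By \eqref{cond1}, $\Re\Lambda$ and $\dx\Lambda$ are bounded, and $2i\dx\Lambda=-a^\lo+O(|\bU^\lo|^2)$. The function $V$ is real, and $|\dx V|\les1$ by \eqref{RNLS}. Writing $\dt v=L_0v-i\dx^2v$ inside the integral and using \eqref{coef}, we find
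\[
\dt\Lambda=iV+O(\Gamma),\qquad|\dx^2\Lambda|\les\Gamma .
\]
Hence $w=e^\Lambda y$ satisfies
\[
L_0w=iVw+\wt g,\qquad|\wt g|\les|g|+\Gamma|y|+|\bU^\lo|^2|\dx y| .
\]
By \eqref{low}, $\|\wt g\|_{Y_Q}\les E_N$. For the last term, we apply the first bound in \eqref{low} both to $\dx y$ and to the test function. Lemma \ref{lem:wp} now gives $\|\Pi w\|_{L^2L^\infty}\les N^\dl E_N$.

We have $y=\Pi y=e^{-\Lambda}\Pi w+[\Pi,e^{-\Lambda}]w$. Since $e^{-\Lambda}$ is Lipschitz, the commutator maps $L^2$ to $L^\infty$ with norm $O(N^{-1/2})$. Also, $\|\zeta\|_{L^\infty_{t,x}}\les N^{-1/2}\|z\|_{X_N}$. This proves the second assertion.
\end{proof}

\subsection{Space-time bounds for weak solutions}
We next remove the hypothesis \eqref{H}.

\begin{proposition}\label{prop:weak}
There are $T_0,B_0>0$, depending on $R$, such that if $\eps=0$ and $|I|\le T_0$, then any two solutions of \eqref{RNLS} satisfy \eqref{H} with $B=B_0$ for all $N$.
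\end{proposition}

\begin{proof}
It suffices to take $u^{(1)}=u^{(2)}=u$. For $I'\subset I$, put
\[
Z_N(I')=N^\s\|U\|_{X_N(I')}+N^{\frac12+\dl}\|P_NU\|_{L^2(I';L^\infty)} .
\]
We must bound $Z_N(I)$ uniformly in $N$. For $K\ge1$, define
\[
B(K)=1+\sup\big\{Z_N(I'):\ N\ge1,\ I'\subset I,\ N|I'|\le K\big\}.
\]
By \eqref{crude} and Bernstein's inequality, $B(1)\les1$. Subdividing intervals and using \eqref{add}, we obtain $B(2K)\le3B(K)$ and
\begin{equation}\label{sub}
Z_M(I')\le2B(K)\max(1,M/N)^{\frac12}\quad\text{for all $M$, if }N|I'|\le K .
\end{equation}

Fix $N$ and $I'$ with $N|I'|\le K$. By \eqref{sub}, the hypothesis \eqref{H} holds on $I'$ with $B=CB(K)$. Suppose that $T_0^{\dl/2}B(K)^2$ is small. We apply Proposition \ref{prop:lin} on $I'$ with $z=\partial_ku$ and $f=F_\al(U)z+F_{\cj\al}(U)\cj z$. The first three terms of $E_N$ are $O(N^{-\s})$ by Lemma \ref{lem:comp}. By \eqref{sub}, the last two are at most $CT_0^{1/2}B(K)$ times
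\[
N^{-\s-\frac12}\sum_{M\le N}M^{\frac{d+1}2-\s}+N^{\frac d2-1}\sum_{M\ge N}M^{1-2\s}\les N^{-\s}.
\]
The second sum converges because $\s>\frac12$. Thus $E_N\les(1+T_0^{\dl/2}B(K)^3)N^{-\s}$.

This controls the contribution of $\nabla u$ to the first term of $Z_N(I')$. When $d=1$ it also controls the second term, since $\s=\frac12+2\dl$. The contribution of $u$ itself is $O(1)$, by Lemma \ref{lem:free} and Bernstein's inequality.

When $d\ge2$, the second term is $O(1)$ for a simpler reason. The kernel of $P_N^2e^{-it\Delta}$ is $O(\min(N^d,|t|^{-d/2}))$. By the $TT^*$ argument, $P_Ne^{-it\Delta}$ maps $L^2$ to $L^2L^\infty$ with norm $O(N^{\frac d2-1+\dl})$. We use Duhamel's formula and \eqref{crude} on at most $N$ intervals of length at most $N^{-1}$, and add the squares. This gives
\[
\|P_NU\|_{L^2L^\infty}\les N^{\frac12}N^{\frac d2-1+\dl}N^{-\s}=N^{-\frac12-\dl}.
\]

We have shown that, for a constant $C_2\ge B(1)$ depending on $R$,
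\[
B(K)\le C_2\big(1+T_0^{\dl/2}B(K)^3\big)\quad\text{whenever $T_0^{\dl/2}B(K)^2$ is small.}
\]
Choose $T_0$ small in terms of $C_2$. If $B(K)\le2C_2$, then $B(2K)\le6C_2$, and the last inequality improves this to $B(2K)\le2C_2$. By induction, $B(K)\le2C_2$ for all dyadic $K$.
\end{proof}

\subsection{Existence, uniqueness, and continuous dependence}

\begin{proposition}\label{prop:apriori}
Assume that \eqref{H} holds on $I$ for all $N$, with the same $B$.
\begin{enumerate}
\item[(i)] $\|u^{(1)}-u^{(2)}\|_{L^\infty H^{1/2}}\le C(R,B)\|(u^{(1)}-u^{(2)})(t_0)\|_{H^{1/2}}$.
\item[(ii)] Suppose that $u^{(1)}=u^{(2)}=u$ is bounded in every Sobolev space. If $\nu$ is a weight of order $k$, then $\sup_{t\in I}\|U(t)\|_\nu\le C(R,B,k)\|U(t_0)\|_\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
By subdividing $I$, we may take $\Theta$ as small as needed. We multiply the estimate of Proposition \ref{prop:lin} by $\nu_N$, take the $\ell^2$ norm, and put
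\[
X^2=\sum_N\nu_N^2\|z\|_{X_N}^2 .
\]
For $M\ge16N$ we have $N^{\frac{d-1}2}A_MM^{\frac12}\les|I|^{\frac12}$ and $\nu_N/\nu_M\le(N/M)^{\frac12}$. So the fourth and sixth terms of $E_N$ contribute $O(\Theta X)$.

For (i), take $z=u^{(1)}-u^{(2)}$ and $\nu_N=N^{1/2}$. Then $X<\infty$ by Lemma \ref{lem:free}. The product estimate gives $\|f\|_{H^{1/2}}+\|L_\eps z\|_{H^{-1/2}}\les\|z\|_{H^{1/2}}$. The fifth term of $E_N$, multiplied by $\nu_N$, is $O(|I|^{1/2}N^{-2\dl}X)$. Hence $X\les\|z(t_0)\|_{H^{1/2}}+\Theta X$, which proves (i).

For (ii), take $z=\nabla u$, componentwise, and put $Z=\sup_t\|U(t)\|_\nu$. Both $X$ and $Z$ are finite. By Lemma \ref{lem:comp} and Minkowski's inequality, the second and third terms of $E_N$ contribute $O(|I|Z)$, and $\|\nu_NA_N\|_{\ell^2}\les|I|^{1/2}Z$. By \eqref{H}, the fifth term is $O(BA_N)$. Thus
\[
X\les\|U(t_0)\|_\nu+\Theta(X+Z).
\]
Duhamel's formula for $u$ gives $Z\les X+\|U(t_0)\|_\nu+|I|Z$, and (ii) follows.
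\end{proof}

\begin{theorem}\label{thm:suff}
Assume \eqref{cond1} and \eqref{cond2}, and let $s>\frac d2+1$. For each $R_0>0$ there is $T>0$ such that every $\phi$ with $\|\phi\|_{H^s}\le R_0$ has a unique solution in $H^s$ on $[0,T]$. The solution map is continuous from this ball to $C([0,T];H^s)$.
\end{theorem}

\begin{proof}
Uniqueness in $L^\infty H^s$ follows by applying Propositions \ref{prop:weak} and \ref{prop:apriori}(i) on successive short intervals.

\emph{Step 1: smooth data.}
Let $\phi\in H^\infty$ and $0<\eps\le1$. The standard contraction argument for parabolic equations gives a smooth solution $u^\eps$ of $L_\eps u=F(U)$ with datum $\phi$. It continues as long as its $H^{\s+2}$ norm is bounded.

Put $R=\|\phi\|_{H^{\s+2}}+1$, and consider an interval $[0,T']\subset[0,1]$ on which $\|u^\eps\|_{H^{\s+2}}\le R$. Because of the extra derivative, Lemma \ref{lem:free} and Bernstein's inequality give \eqref{H} for all $N$, with $B\les1$. By Proposition \ref{prop:apriori}(ii), all Sobolev norms of $u^\eps$ are bounded on $[0,T']$, uniformly in $\eps$. In particular, the equation gives $\|u^\eps(t)-\phi\|_{H^{\s+2}}\le Ct$, where $C$ depends only on $\|\phi\|_{H^{\s+4}}$. By continuity, these bounds hold on an interval whose length depends only on $\|\phi\|_{H^{\s+4}}$. The Arzel\`a--Ascoli theorem gives a limit along a sequence $\eps\to0$. It solves \eqref{NLS} and is bounded in every Sobolev space.

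\emph{Step 2: a uniform lifespan.}
Suppose also that $\|\phi\|_{H^s}\le R_0$, and now put $R=R_0+1$. As long as $t\le T_0(R)$ and $\|u\|_{H^{\s+1}}\le R$, Propositions \ref{prop:weak} and \ref{prop:apriori} give
\begin{equation}\label{tame}
\|U(t)\|_\nu\le C(R_0,k)\|(\phi,\nabla\phi)\|_\nu
\end{equation}
for all weights of order $k$. In particular, $\|u(t)\|_{H^s}\le C(R_0)$. Since $\s+1<s$, Remark \ref{rem:sol} gives $\|u(t)-\phi\|_{H^{\s+1}}\le C(R_0)t^\theta$ for some $\theta>0$. By continuity and Step 1, the solution extends to an interval $[0,T]$ with $T=T(R_0)$, and \eqref{tame} holds there.

\emph{Step 3: rough data.}
We use weights as in \cite{KTz}. Let $\phi_n\to\phi$ in $H^s$ within the ball of radius $R_0$. The $H^s$ tails of the $\phi_n$ are uniformly small. Hence there is a weight $\nu$ of order $s$ with
\[
\nu_N/N^{s-1}\uparrow\infty,\qquad\sup_n\|(\phi_n,\nabla\phi_n)\|_\nu<\infty .
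\]
First take $\phi_n=P_{\le2^n}\phi$. The corresponding solutions converge in $C([0,T];H^{1/2})$ by Proposition \ref{prop:apriori}(i). Their $H^s$ tails are uniformly small by \eqref{tame}. So they converge in $C([0,T];H^s)$ to a solution with datum $\phi$. By Fatou's lemma, this solution satisfies \eqref{tame} for every weight. The same argument now applies to an arbitrary sequence $\phi_n\to\phi$ and proves continuity.
\end{proof}

\section{Non-existence}\label{sec:non}

\subsection{Failure of the criterion}
In this subsection $s>\frac d2+1$. We first recall the obstruction from a constant term, observed in \cite{KO}.

\begin{proposition}\label{prop:F0}
If $F(0)\ne0$, then $\Al_s$ is empty.
\end{proposition}

\begin{proof}
For a solution $u$, Lemma \ref{lem:comp} gives $\dt u-F(0)\in L^\infty H^{s-2}$. Hence $u(t)-\phi-tF(0)\in H^{s-2}$ for almost every $t$. This is impossible, since a nonzero constant belongs to no Sobolev space.
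\end{proof}

Assume now that $F(0)=0$. Let $\Al_s(T,R)$ be the set of data having a solution on $[0,T]$ with $\|u\|_{L^\infty H^s}\le R$. This set is closed in $H^s$. Indeed, by Remark \ref{rem:sol} and the Arzel\`a--Ascoli theorem, any sequence of such solutions has a subsequence along which $U$ converges locally uniformly. The limit obeys the same bound, and we can pass to the limit in Definition \ref{def:sol}.

\begin{theorem}\label{thm:nec}
Let $F(0)=0$. If $\psi\in H^\infty$ is an interior point of $\Al_s(T,R)$, then $a_0=F_\be(\psi,\nabla\psi)$ satisfies \eqref{Miz}.
\end{theorem}

\begin{proof}
Suppose that $\Al_s(T,R)$ contains the ball of radius $2\eta$ about $\psi$. Fix a unit vector $\om$, a number $\tau_0>0$, and $\chi\in C_c^\infty$ with $\|\chi\|_{L^2}=1$. For large $N$, the datum
\[
\phi_N=\psi+\eta N^{-s}e^{iN\om\cdot x}\chi
\]
lies in this ball. Let $u_N$ be a corresponding solution with $\|u_N\|_{L^\infty H^s}\le R$.

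\emph{Step 1: rescaling.}
Let $\Pi^\pm=\varphi\big(4(D/N\mp\om)\big)$. For $0\le\tau\le\tau_0$, put
\[
w_N^\pm(\tau,x)=N^se^{\mp iN\om\cdot x-iN\tau}(\Pi^\pm u_N)(\tau/N,x).
\]
Then $\|w_N^\pm(\tau)\|_{L^2}\le2^sR$, the functions $N^{-1}\nabla w_N^\pm$ are bounded in $L^\infty L^2$, and $w_N^+(0)\to\eta\chi$ in $L^2$.

Since $\|\phi_N-\psi\|_{W^{1,\infty}}\to0$, Remark \ref{rem:sol} shows that $U_N(\tau/N)\to(\psi,\nabla\psi)$ uniformly on $[0,\tau_0]\times\R^d$. Put $b_0=F_{\cj\be}(\psi,\nabla\psi)$. Applying Lemma \ref{lem:comp}(ii) with $r=s-1$, we obtain
\[
\Pi^\pm F(U_N)=a_0\cdot\nabla\Pi^\pm u_N+b_0\cdot\nabla\cj{\Pi^\mp u_N}+o(N^{1-s})
\]
in $L^2$, uniformly for $0\le t\le\tau_0/N$. In the new variables, this says that
\begin{equation}\label{amp}
\begin{aligned}
\Big(\partial_\tau\mp2\om\cdot\nabla+\frac iN\Delta\Big)w_N^\pm
&=a_0\cdot\Big(\pm i\om+\frac\nabla N\Big)w_N^\pm\\
&\quad+e^{-2iN\tau}b_0\cdot\Big(\pm i\om+\frac\nabla N\Big)\cj{w_N^\mp}+o(1),
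\end{aligned}
\end{equation}
with the error measured in $L^\infty L^2$.

\emph{Step 2: the limit.}
By \eqref{amp}, $\partial_\tau w_N^\pm$ is bounded in $L^\infty H^{-2}$. Along a subsequence, $w_N^\pm(\tau)\to w^\pm(\tau)$ weakly in $L^2$, uniformly in $\tau$. The terms carrying a factor $N^{-1}$ tend to zero as distributions. So does the term carrying $e^{-2iN\tau}$, by the Riemann--Lebesgue lemma. Hence
\[
(\partial_\tau-2\om\cdot\nabla)w^+=i(\om\cdot a_0)w^+,\qquad w^+(0)=\eta\chi .
\]
Solving this equation along characteristics, we get
\[
\eta^2\int|\chi(x)|^2\exp\Big(-2\int_0^{\tau_0}\om\cdot\Im a_0(x-2\tau\om)\,d\tau\Big)dx=\|w^+(\tau_0)\|_{L^2}^2\le4^sR^2 .
\]
Concentrating $\chi$ at a point gives
\[
-\int_0^{\tau_0}\om\cdot\Im a_0(x-2\tau\om)\,d\tau\le\log\frac{2^sR}\eta
\]
for all $x$, $\om$, and $\tau_0$. Reversing the direction of the segment gives the opposite bound.
\end{proof}

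\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:miz} shows that (iii) and (iv) are equivalent. Theorem \ref{thm:suff} shows that (iv) implies (i), with the additional properties stated. Clearly (i) implies (ii).

Suppose that (iv) fails. If $F(0)\ne0$, then $\Al_s$ is empty by Proposition \ref{prop:F0}. If $F(0)=0$, then Proposition \ref{prop:miz} and Theorem \ref{thm:nec} show that each closed set $\Al_s(T,R)$ has empty interior. Thus $\Al_s=\bigcup_n\Al_s(n^{-1},n)$ is meagre, and (ii) fails. By Baire's theorem, the complement of $\Al_s$ is a dense $G_\dl$ set.
\end{proof}

\subsection{Optimality of the regularity}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $F=f(\Im\partial_1u)$, where $f(y)=e^{y^4}-1$ or $f(y)=y^{2n}$ with $n\ge2$. In both cases $f$ is nonnegative, convex, and increasing on $[0,\infty)$. It vanishes to at least fourth order at zero, so \eqref{cond1} and \eqref{cond2} hold.

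Choose an even $\chi\in C_c^\infty$ with $\chi\ge0$, $\ft\chi\ge0$, and $\int\chi=1$. Put $\chi_r=r^{-d}\chi(\cdot/r)$. Fix $k=k(s,d)>0$ such that $\|\chi_r\|_{H^{3-s}}\les r^{-k}$ for $0<r\le1$.

Let $u=p+iq$, with $p,q$ real, be a solution in $H^s$ on $[0,T]$. Since $F$ is real,
\[
\dt q=-\Delta p,\qquad\dt p=\Delta q+f(\partial_1q).
\]
Put $m_r=\langle\partial_1\Im\phi,\chi_r\rangle$, and let $r^k<T/2$. The first equation gives
\[
\langle\partial_1q(t),\chi_r\rangle\ge m_r-C\quad\text{for almost every }t\le r^k,
\]
with $C$ independent of $r$. The second equation gives
\[
\int_0^{r^k}\int f(\partial_1q)\chi_r\,dx\,dt\les r^{-k}.
\]
By Jensen's inequality, every $\phi\in\Al_s$ therefore satisfies
\begin{equation}\label{obst}
f(m_r-C)\les r^{-2k}\quad\text{for all small $r$ with }m_r\ge C .
\end{equation}

Take $\phi=\psi_0+i\eta g$, where $\psi_0\in C_c^\infty$, $\eta>0$, and $g\in H^s$ is a fixed real function. Such data are dense in $H^s$. For $f(y)=e^{y^4}-1$, define
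\[
\ft g(\xi)=-i\xi_1\jb\xi^{-d-2}\big(\log(2+|\xi|)\big)^{-\frac23}.
\]
Then $g\in H^{\frac d2+1}$ and $\ft{\partial_1g}\ge0$. By Plancherel's theorem, $m_r\gtrsim\eta(\log\frac1r)^{1/3}$ for small $r$. Hence $f(m_r-C)$ grows faster than every power of $r^{-1}$, and \eqref{obst} fails.

For $f(y)=y^{2n}$, fix $0<\theta<\frac d2+1-s$ and let $\ft g(\xi)=-i\xi_1\jb\xi^{\theta-d-2}$. Then $g\in H^s$ and $m_r\gtrsim\eta r^{-\theta}$ for small $r$. So \eqref{obst} fails as soon as $n\theta>k$.
\end{proof}

\end{document}
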